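# A short proof of the sharp asymptotics for the odd-girth moment problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma'_g$ be the supremum of $(\lambda_1+\lambda_n)/n$ over real lists satisfying the trace conditions of a graph of odd girth at least $g$. Wang proved that $g^3\gamma'_g/(\log g)^2$ lies between $1-o(1)$ and $10/7+o(1)$, and conjectured that it tends to $1$. We give a short proof of his theorem that also proves the conjecture. Each of the two bounds rests on one elementary lemma about Chebyshev polynomials.

## 1. Introduction

Let $g\ge5$ be odd. The adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of a graph with no odd cycle shorter than $g$ satisfy

$$\sum_i\lambda_i^j=0\qquad(j=1,3,\dots,g-2) \tag{1}$$

and $\sum_i\lambda_i^2\le n\lambda_1$. Let $\gamma_g$ be the supremum of $(\lambda_1+\lambda_n)/n$ over such graphs. Let $\gamma'_g\ge\gamma_g$ be the supremum over all finite real lists satisfying these two conditions.

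**Previous results.** Abiad, Taranchuk and van Veluw [1] proved $\gamma_g=O(1/g)$. Yip [8] introduced $\gamma'_g$, proved $\gamma'_g=O((\log g)^3/g^3)$, and asked for its asymptotic behaviour. The best known result is the main theorem of Wang [7]:

$$(1-o(1))\frac{(\log g)^2}{g^3}\le\gamma'_g\le\Big(\frac{10}7+o(1)\Big)\frac{(\log g)^2}{g^3}. \tag{2}$$

Wang conjectured that the lower bound is sharp. I know of no proof of (2) other than his.

**What is new.** We give a much shorter proof of the following stronger statement.

**Theorem 1.** *As $g\to\infty$ through odd integers,*

$$\gamma'_g=\frac{\big(\log g+O(\log\log g)\big)^2}{g^3}.$$

This implies (2) and Wang's conjecture. It also improves the bound for graphs to $\gamma_g\le(1+o(1))(\log g)^2/g^3$, though it does not determine the order of $\gamma_g$.

For the upper bound, Wang determines the structure of an optimal list by second-order optimality conditions and residue computations. He then derives and averages a family of block inequalities. Our proof applies directly to every list: Carathéodory's argument supplies a test polynomial, and Lemma 2 shows that it grows quickly.

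For the lower bound, Wang solves a weighted $L^1$ minimization problem and locates the roots of the minimizer using Legendre kernels, Fourier series and the Markov brothers' inequality. We write down a list using the zeros of explicit polynomials, by applying Lemma 3 twice.

Section 4 also slightly shortens the proof of Wang's separate bound for regular graphs. No result of [7] is assumed anywhere.

**Borrowed ideas.** From [7] we take the functional $\Phi$ below, the step function $C$ together with the observation that each of its sign changes costs two entries, and the idea of placing $o(g)$ extra entries near $\pm1$. Chebyshev polynomials were applied to this problem in [8]. Lemma 2 is related to the inequalities for equilibrium measures in [2], and its proof uses the classical device of varying the critical values of a polynomial (compare [3]). Lemma 3 is a form of Chebyshev's construction of equal-weight quadrature rules (see [4]). Both lemmas are proved in full.

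### Reformulation

A nonzero list satisfying (1) has $\lambda_n<0<\lambda_1$. Put

$$Q=\sum_i\lambda_i^2,\qquad \Phi=\frac{\lambda_1(\lambda_1+\lambda_n)}{Q}.$$

If $Q\le n\lambda_1$ and $\lambda_1+\lambda_n\ge0$, then $(\lambda_1+\lambda_n)/n\le\Phi$, with equality when $Q=n\lambda_1$. Positive scaling preserves (1) and $\Phi$, and can be used to arrange $Q=n\lambda_1$. Hence $\gamma'_g$ is the supremum of $\Phi$ over nonzero lists satisfying (1).

Throughout Sections 2 and 3, $g$ is large, $L=\log g$, and all implied constants are absolute.

### Standard facts

The Chebyshev polynomial $T_m$ satisfies $T_m(\cos\theta)=\cos m\theta$ and $T_m(\cosh s)=\cosh ms$. It has the parity of $m$, and its leading coefficient is $2^{m-1}$ for $m\ge1$. We also use three textbook facts.

* **Equioscillation.** If a polynomial of degree $m$ is bounded in modulus by $1$ on $[-1,1]$ and takes the values $\pm1$ alternately at $m+1$ points there, then it is $\pm T_m$.
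* **Barycentres** (see [5]). The mean of a bounded random vector in $\mathbb R^d$ is a convex combination of finitely many of its values.
* **Bernstein's estimate** [6, Theorem 8.1]. For $\sigma>0$ let $E_\sigma=\{z\in\mathbb C:|z-1|+|z+1|\le2\cosh\sigma\}$. Then $|T_j|\le e^{j\sigma}$ on $E_\sigma$. If a polynomial $\sum_jc_jT_j$ is bounded in modulus by $M$ on $E_\sigma$, then $|c_j|\le2Me^{-j\sigma}$.

## 2. The upper bound

**Lemma 2.** *Let $m\ge1$ and $1\ge y_0>\dots>y_m\ge0$. Let $q$ be the polynomial of degree at most $m$ with $q(y_j)=(-1)^j$. If $\rho\ge(y_0+\dots+y_{m-1})/m$, then*

$$q(1+h)\ge T_m(1+h/\rho)\qquad\text{for all }h>0.$$

*Proof.* Call a real polynomial $p(x)=2^{m-1}x^m+\cdots$ of degree $m$ *admissible* if there are points $1\ge x_0>\dots>x_{m-1}$ with

$$(-1)^jp(x_j)\ge1\qquad(0\le j<m). \tag{3}$$

For example, $T_m$ is admissible. We claim that

$$p(\xi)\ge T_m(\xi)\quad\text{for every admissible $p$ and every }\xi>1. \tag{4}$$

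Fix $\xi>1$. An admissible $p$ has $m$ real zeros $z_j$, with $x_0>z_1>x_1>\dots>x_{m-1}>z_m$. Each factor $\xi-z_j$ of $p(\xi)$ is at least $\xi-1$. An upper bound on $p(\xi)$ therefore confines all the $z_j$ and $x_j$ to a bounded interval. By compactness, some admissible $p$ minimizes $p(\xi)$. (The points $x_j$ cannot merge in the limit, because the signs in (3) alternate.)

For this $p$, move $x_0$ to $1$, and move each other $x_j$ to the maximum point of $|p|$ on $[z_{j+1},z_j]$. This preserves (3). Let $\ell_j$ be the Lagrange basis polynomials for these $m$ nodes. They have degree $m-1$, and $\ell_j(\xi)$ has sign $(-1)^j$. If (3) were strict for some $j$, then for small $\varepsilon>0$ the polynomial $p-\varepsilon(-1)^j\ell_j$ would be admissible and smaller at $\xi$. So equality holds throughout (3).

Let $x_m<z_m$ be the point where $p=(-1)^m$. Then $|p|\le1$ on $[x_m,1]$, and $p$ equioscillates at $x_0,\dots,x_m$. So $p$ is $T_m$ rescaled to $[x_m,1]$. Its leading coefficient forces $x_m=-1$. Thus $p=T_m$, which proves (4).

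Now $q$ has a zero $\zeta_j\in(y_{j+1},y_j)$ for each $0\le j<m$, and $q(y_0)>0$. So it has degree $m$, and we can write its leading coefficient as $2^{m-1}r^{-m}$ with $r>0$. The polynomials

$$p_1(x)=q\big(1+r(x-1)\big),\qquad p_2(x)=(-1)^mq\big(r(1-x)\big)$$

are admissible, with nodes $x_j=1+(y_j-1)/r$ and $x_j=1-y_{m-j}/r$ respectively.

Apply (4) to $p_2$ and let $\xi\to\infty$. Since $T_m$ has no $x^{m-1}$ term, the coefficient of $x^{m-1}$ in $p_2$ is nonnegative. Hence the zeros $1-\zeta_j/r$ of $p_2$ have nonpositive sum, which gives $r\le\frac1m\sum_j\zeta_j\le\rho$. Finally, (4) applied to $p_1$ gives

$$q(1+h)\ge T_m(1+h/r)\ge T_m(1+h/\rho).\qquad\square$$

### Proof of the upper bound in Theorem 1

Take a list satisfying (1) with $\Phi>0$. Scale it so that $\lambda_n=-1$ and $\lambda_1=a>1$. For $t\ge0$ put

$$C(t)=\sum_{i:\,|\lambda_i|>t}\operatorname{sgn}\lambda_i .$$

Then $C$ is integer-valued, $C\ge1$ on $[1,a)$, and $t^2|C(t)|\le Q$. By (1),

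$$\int_0^aC(t)\,t^{2j}\,dt=\frac1{2j+1}\sum_i\lambda_i^{2j+1}=0\qquad(0\le 2j\le g-3). \tag{5}$$

**Step 1: a weight.** Put

$$k=\lceil g/L\rceil,\qquad m=\frac{g-1}2-2k,\qquad \omega(t)=t^2\left(\frac{T_k'(t)}{k^2}\right)^4 .$$

The polynomial $\omega$, a variant of Jackson's kernel, is even and has degree $4k-2$. For $t\ge1$ we have $T_k'(t)\ge k^2$, so $\omega(t)\ge t$. For $0<\theta\le\pi/2$ we have

$$\frac{|T_k'(\cos\theta)|}{k^2}=\frac{|\sin k\theta|}{k\sin\theta}\le\min\Big(1,\frac{\pi}{2k\theta}\Big).$$

Substituting $t=\cos\theta$ therefore gives

$$I:=\int_0^1|C(t)|\,\omega(t)\,dt\le Q\int_0^\infty\min\Big(1,\frac\pi{2k\theta}\Big)^4\theta\,d\theta=\frac{\pi^2Q}{4k^2}\le\frac{3Q}{k^2}. \tag{6}$$

On real polynomials $q$ of degree at most $m$, define the linear functional

$$\Lambda(q)=\int_1^aC(t)\,\omega(t)\,q(t^2)\,dt=-\int_0^1C(t)\,\omega(t)\,q(t^2)\,dt.$$

The two expressions agree by (5), since $4k-2+2m=g-3$. The first shows that $\Lambda(q)>0$ whenever $q>0$ on $[1,\infty)$. In particular $I\ge\Lambda(1)>0$.

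**Step 2: a test polynomial.** For $t\in(0,1)$ with $C(t)\ne0$, let $v_t$ be the functional $q\mapsto-\operatorname{sgn}(C(t))\,q(t^2)$. The second expression for $\Lambda$ says that $\Lambda/I$ is the mean of $v_t$ under the probability density $|C|\omega/I$. So there is a finite representation

$$\Lambda=\sum_jc_jv_{t_j},\qquad c_j>0,\qquad\sum_jc_j\le I.$$

Choose one with the fewest terms. As in Carathéodory's theorem, the $v_{t_j}$ are then linearly independent. Otherwise there is a nontrivial relation $\sum b_jv_{t_j}=0$ with $\sum b_j\ge0$, and subtracting $\min_{b_j>0}(c_j/b_j)$ times this relation removes a term.

Hence there are at most $m+1$ terms. There cannot be fewer, since then $q(y)=\prod_j(y-t_j^2)$ would have degree at most $m$ and satisfy both $\Lambda(q)=0$ and $\Lambda(q)>0$.

Order the points as $1>t_0>\dots>t_m>0$. The $j$th Lagrange basis polynomial $\ell_j$ for the nodes $t_0^2,\dots,t_m^2$ has sign $(-1)^j$ on $[1,\infty)$. Therefore $\Lambda(\ell_j)=-c_j\operatorname{sgn}C(t_j)$ has sign $(-1)^j$, that is,

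$$\operatorname{sgn}C(t_j)=(-1)^{j+1}.$$

Set $t_{-1}=1$. For $0\le j\le m$, the integers $C(t_{j-1})$ and $C(t_j)$ are nonzero and have opposite signs, so they differ by at least $2$. Each interval $(t_j,t_{j-1}]$ therefore contains $|\lambda_i|$ for at least two indices $i$, and

$$2\sum_{j=0}^mt_j^2\le Q. \tag{7}$$

From now on, let $q$ be the polynomial of degree at most $m$ with $q(t_j^2)=(-1)^j$. Then $v_{t_j}(q)=1$ for all $j$, so by (6),

$$\Lambda(q)=\sum_jc_j\le 3Q/k^2. \tag{8}$$

**Step 3: comparison.** Put $W=\max(Q,2m)$ and $\rho=Q/W=\min(1,Q/(2m))$. By (7) and $t_j<1$, Lemma 2 applies to $q$ with this $\rho$.

Define $S>0$ by $a^2=1+\rho(\cosh S-1)$. Substituting $t^2=1+\rho(\cosh s-1)$ gives

$$\Lambda(q)\ge\int_1^a t\,T_m\Big(1+\frac{t^2-1}\rho\Big)dt=\frac\rho2\int_0^S\cosh(ms)\sinh s\,ds\ge\frac{\rho}{2m^2}(\cosh mS-1).$$

The last step uses $m\sinh s\ge\tanh ms$. Comparing with (8) and using $m/k\le L/2$, we get $\cosh mS\le1+\frac32L^2W$. Hence

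$$S\le u/m,\qquad\text{where } u=\log(4L^2W).$$

Since $\rho\le1$, we have $a\le e^S$, so $a/(a+1)\le e^S/2$. Also $\cosh S-1\le S^2e^S/2$. Thus

$$\Phi=\frac a{a+1}\cdot\frac{\cosh S-1}{W}\le\frac{S^2e^{2S}}{4W}\le\frac{L^2}{m^2}\,u^2e^{-(1-2/m)u}.$$

For $m\ge4$, the right side is decreasing in $u\ge4$. As $W\ge2m$, we may replace $u$ by $u_0=\log(8mL^2)=L+2\log L+O(1)$. Since $2m=(1+O(1/L))g$, we conclude that

$$\Phi\le\frac{u_0^2\,e^{2u_0/m}}{8m^3}=\frac{(L+2\log L+O(1))^2}{g^3}.\qquad\square$$

## 3. The lower bound

Sums over lists, and unions of lists, count multiplicities.

**Lemma 3.** *Let $m\ge2$, and let $s_1,\dots,s_{m-1}$ be real numbers with $\sum_k|s_k|/k\le1/3$. Then there is a list $Z$ of $m$ numbers in $(-1,1)$ such that*

$$\sum_{z\in Z}T_k(z)=s_k\qquad(1\le k<m).$$

*Proof.* Define

$$H(w)=\exp\Big(-2\sum_{k=1}^{m-1}\frac{s_k}kw^k\Big)=\sum_{j\ge0}h_jw^j,\qquad P=\sum_{j=0}^{m-1}h_jT_{m-j}.$$

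We have $h_0=1$ and $\sum_{j\ge1}|h_j|\le e^{2/3}-1<1$. So $P$ has the sign of $T_m$ at the $m+1$ points $\cos(i\pi/m)$, $0\le i\le m$. Hence $P$ has $m$ zeros in $(-1,1)$. Let $Z$ be the list of these zeros.

Put $x=(w+w^{-1})/2$, so that $T_j(x)=(w^j+w^{-j})/2$. As $w\to0$,

$$2w^mP(x)=\sum_{j=0}^{m-1}h_j(w^j+w^{2m-j})=H(w)+O(w^m).$$

On the other hand, factoring $P$ gives

$$2w^mP(x)=\prod_{z\in Z}(1-2zw+w^2)=\exp\Big(-2\sum_{k\ge1}\frac{w^k}k\sum_{z\in Z}T_k(z)\Big).$$

Take logarithms and compare the coefficients of $w,\dots,w^{m-1}$. $\square$

### Proof of the lower bound in Theorem 1

We first build two short lists whose low-degree moments agree. Squeezing them towards $1$ and $-1$ gives a list that almost satisfies (1). Adding $g$ further entries then removes the error. Put

$$m=\lceil L^3\rceil,\qquad\tau=L-7\log L,\qquad A=\cosh(\tau/m),\qquad K=\lceil3me^\tau\rceil.$$

**Step 1: two lists with equal moments.** For $1\le k<m$, the numbers $s_k=(T_k(A)-1)/K$ lie in $[0,1/(3m)]$. Let $Z$ be the list that Lemma 3 gives for them. Let $Z_0$ be the list it gives when all $s_k=0$, namely the zeros of $T_m$. Define

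$$U=\{A\}\cup(K\text{ copies of }Z_0),\qquad V=\{1\}\cup(K\text{ copies of }Z).$$

Both lists have $Km+1=O(g/L)$ entries, and by construction

$$\sum_{u\in U}T_j(u)=\sum_{v\in V}T_j(v)\qquad(0\le j<m). \tag{9}$$

**Step 2: squeezing.** Put $\sigma=1/L$ and $\eta=(L^2-3L)/g$. Let

$$\psi(z)=1+\delta(z-1),\qquad\text{where }\ \delta=\frac{\cosh\eta-1}{\cosh\sigma-1}=\big(1+O(1/L)\big)\frac{m^2}{g^2}.$$

The list $X=\psi(U)\cup(-\psi(V))$ has $O(g/L)$ entries. Its minimum is $-\psi(1)=-1$. Its maximum is $a=\psi(A)$, and

$$a-1=\delta(A-1)=\big(1+O(1/L)\big)\frac{\tau^2}{2g^2}. \tag{10}$$

Fix an odd $k<g$. We claim that

$$\varepsilon_k:=\sum_{x\in X}T_k(x)=\sum_{u\in U}T_k(\psi(u))-\sum_{v\in V}T_k(\psi(v))=O(1/g). \tag{11}$$

The map $\psi$ sends $E_\sigma$ into $E_\eta$, because for $z\in E_\sigma$,

$$|\psi(z)-1|+|\psi(z)+1|\le\delta\big(|z-1|+|z+1|\big)+2-2\delta\le2\cosh\eta.$$

So $|T_k\circ\psi|\le e^{g\eta}$ on $E_\sigma$. Write $T_k\circ\psi=\sum_jc_jT_j$. Bernstein's estimate gives $|c_j|\le2e^{L^2-3L-j/L}$.

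By (9), the terms with $j<m$ contribute nothing to $\varepsilon_k$. All entries of $U$ and $V$ lie in $[-1,A]$, where $|T_j|\le e^{j\tau/m}\le e^{j/L^2}$. Since $m(1/L-1/L^2)\ge L^2-L$, we obtain

$$|\varepsilon_k|\le O(g/L)\,e^{L^2-3L}\sum_{j\ge m}e^{-j(1/L-1/L^2)}=O(g/L)\cdot O(Le^{-2L})=O(1/g).$$

This proves (11).

**Step 3: exact correction.** For $1\le k<g$, now let $s_k=-\varepsilon_k$ if $k$ is odd and $s_k=0$ if $k$ is even. By (11), $\sum_k|s_k|/k=O(L/g)$. So Lemma 3, with $g$ in place of $m$, gives a list $Y$ of $g$ numbers in $(-1,1)$ with $\sum_{y\in Y}T_k(y)=s_k$.

Each of $T_1,T_3,\dots,T_{g-2}$ sums to zero over $X\cup Y$. These span the odd polynomials of degree at most $g-2$, so $X\cup Y$ satisfies (1). Its minimum is $-1$ and its maximum is $a$.

Since $T_2(y)=2y^2-1$ and $s_2=0$, we have $\sum_{y\in Y}y^2=g/2$. The sum of squares of $X\cup Y$ is therefore $Q=g/2+O(g/L)$. By (10),

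$$\gamma'_g\ge\frac{a(a-1)}Q=\big(1+O(1/L)\big)\frac{\tau^2}{g^3}=\frac{(L-7\log L+O(1))^2}{g^3}.$$

This completes the proof of Theorem 1. $\square$

## 4. Regular graphs

For completeness we also prove the second result of [7]. The method is Wang's. Raising his test vector by $1/2$ removes the need to average over its centre.

**Theorem 4 (Wang).** *A $d$-regular graph on $n$ vertices with odd girth exactly $g\ge5$ satisfies*

$$\frac{d+\lambda_n}n\le\frac{12}{(g-1)(g-2)(g-3)}.$$

*Proof.* Write $g=2r+1$, and fix a vertex $o$ on a shortest odd cycle $\Gamma$. Every vertex has at most two neighbours on $\Gamma$. Indeed, $\Gamma$ is induced. Three neighbours of an outside vertex would cut $\Gamma$ into three arcs, one of odd length at most $g-4$, and this would give a shorter odd cycle.

Let $B_j$ be the ball of radius $j$ about $o$. For $1\le j\le r$, it contains all neighbours of $2j-1$ vertices of $\Gamma$. Hence $|B_j|\ge(2j-1)d/2$.

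For $v$ at distance $i\le r$ from $o$, put $f(v)=(-1)^i(r-i+\frac12)$. Put $f=0$ elsewhere. An edge whose ends are both at distance $i$ gives a closed walk of length $2i+1$, so it has $i\ge r$. It follows that $|f(v)+f(w)|\le1$ on every edge $vw$.

At distance $i\le r$ we have $f(v)^2\ge\sum_{j=i}^r2(r-j)$. Therefore

$$\|f\|^2\ge\sum_{j=1}^r2(r-j)|B_j|\ge d\sum_{j=1}^r(r-j)(2j-1)=\frac{d(g-1)(g-2)(g-3)}{24}.$$

The theorem now follows from the Rayleigh bound

$$(d+\lambda_n)\|f\|^2\le\sum_{vw\in E}\big(f(v)+f(w)\big)^2\le nd/2.\qquad\square$$
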